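\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\cA{\mathcal{A}}\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}\def\cS{\mathcal{S}}
\def\be{\mathbf{e}}\def\bp{\mathbf{p}}\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}\def\bd{\mathbf{d}}
\def\sY{\mathsf{Y}}

\title{Enumeration of labelled 5-regular planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count labelled planar graphs of maximum degree at most five according to the number of vertices of each degree, and show that the generating functions of rooted connected graphs are algebraic. For every set of allowed degrees $\Delta\subseteq\{1,\dots,5\}$ containing $5$, we prove that the number of graphs is asymptotically $g\,n^{-7/2}\gamma^n n!$, subject to parity. The case $\Delta=\{5\}$ completes the enumeration of regular planar graphs.
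\end{abstract}

\section{Introduction}

Labelled planar graphs were counted by Gim\'enez and Noy \cite{GN}. Constraints on the degrees have been harder to impose. Cubic planar graphs were counted by Bodirsky, Kang, L\"offler and McDiarmid \cite{BKLM}. Noy, Requil\'e and Ru\'e \cite{NRR1} proved that the generating function of connected 4-regular planar graphs has an algebraic derivative. They later obtained the asymptotics with the help of computer algebra \cite{NRR2}.

Every planar graph has a vertex of degree at most five, so one regular case remains. It is listed as an open problem in \cite{NRR2}. Dowden \cite{Dowden} proved that 5-regular planar graphs have a growth constant. Planar \emph{maps} with prescribed degrees are well understood \cite{CDK}, but those results allow loops, multiple edges and small cuts.

In this paper we settle the 5-regular case, and we allow the degrees $1,\dots,5$ to be mixed freely. Graphs are simple and labelled. Let $C(x_1,\dots,x_5)$ be the exponential generating function of connected planar graphs with degrees in $\{1,\dots,5\}$, where $x_k$ marks vertices of degree $k$.

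\begin{theorem}\label{th:main}
The series $\partial C/\partial x_k$, for $1\le k\le5$, are algebraic over $\mathbb{Q}(x_1,\dots,x_5)$.
\end{theorem}

For $\Delta\subseteq\{1,\dots,5\}$, let $g_n$ be the number of planar graphs on $n$ vertices with all degrees in $\Delta$. Let $c_n$ count the connected ones, and put $C_\Delta(x)=\sum c_nx^n/n!$.

\begin{corollary}\label{coro}
For every $\Delta$, the series $C_\Delta'(x)$ is algebraic and $\{g_n\}$ is $P$-recursive.
\end{corollary}

The case $\Delta=\{4\}$ is the main result of \cite{NRR1}. Our second theorem gives the asymptotics.

\begin{theorem}\label{th:asym}
Suppose that $5\in\Delta$. There are a constant $g>0$ and an algebraic number $\gamma=\rho^{-1}>0$ such that
$$
g_n\sim g\,n^{-7/2}\gamma^n n!,\qquad c_n\sim e^{-C_\Delta(\rho)}g_n .
$$
Here $n$ is restricted to even values if all elements of $\Delta$ are odd.
\end{theorem}

Along the way we count 3-connected maps.

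\begin{theorem}\label{th:3conn}
The generating function of rooted 3-connected planar maps of maximum degree at most five, counted by the number of vertices of each degree, is algebraic.
\end{theorem}

The general plan is that of \cite{NRR1}, and goes back to \cite{Tutte,MS}; see also \cite{BG}. One counts arbitrary maps with enough parameters, inverts a substitution to reach 3-connected maps, and substitutes again to reach graphs. In degree four, one additional parameter is enough. In degree five, the network replacing an edge can have any pair of pole degrees. We therefore give each half-edge a \emph{size}, which stands for the degree of the corresponding pole.

The first observation is that maps with sized half-edges reduce to the $O(1)$ loop model \cite{Kostov} with a rational potential. The functional equation of that model and its three-sheeted solution are due to Eynard and Zinn-Justin \cite{EZ}. We derive the version we need from Tutte's equations.

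The map weights that correspond to graphs have mixed signs, and the $O(1)$ model has singularities of many types. The second observation is that the derivatives with respect to these weights are nevertheless series with non-negative coefficients. Positivity and convexity then determine the exponent without numerical work.

\begin{center}
\begin{tabular}{c}
\fbox{Sized maps $\longleftrightarrow$ $O(1)$ model (Section \ref{sec:sized})}\\
$\big\Downarrow$\\
\fbox{3-connected maps and reduced maps (Section \ref{sec:3conn})}\\
$\big\Downarrow$\\
\fbox{Graphs (Section \ref{sec:graphs})} $\Longrightarrow$ \fbox{Asymptotics (Section \ref{sec:asym})}
\end{tabular}
\end{center}

We do not compute minimal polynomials or the values of $g$ and $\gamma$, and we prove asymptotics only when $5\in\Delta$. The reduction to a loop model fails in degree six, where a term cubic in the half-edges of size two appears.

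\section{Counting sized maps}\label{sec:sized}

A \emph{sized map} is a planar map that may carry dangling half-edges, called \emph{legs}, and in which every half-edge and leg has a size in $\{1,2,3,4\}$. The size of a vertex is the sum of the sizes around it. The weight of a map is the product of
\begin{itemize}
\item $y_k$ for each vertex of size $k$, where $y_k=0$ for $k>5$;
\item $E_{ij}=E_{ji}$ for each edge whose halves have sizes $i$ and $j$;
\item $\mu_i$ for each leg of size $i$.
\end{itemize}
We write $\be=(E,\mu)$, $E(s,t)=\sum E_{ij}s^it^j$ and $\mu(s)=\sum\mu_is^i$.

Let $w=X_{i_1}\cdots X_{i_n}$ be a word in non-commuting letters $X_1,\dots,X_4$. Let $\tau(w)$ be the total weight of the maps with a root corner such that the sizes around the root vertex, read from that corner, are $i_1,\dots,i_n$. The root vertex has weight $1$, whatever its size. We extend $\tau$ linearly. It is invariant under cyclic permutations.

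Each $\tau(w)$ is a power series in $y$ with coefficients polynomial in $\be$. The number of rooted maps grows exponentially. So for bounded $\be$ and small $y$ these series converge, and $|\tau(w)|\le r_0^n$ for a constant $r_0$.

\subsection{Reduction to two letters}

Let $P_l$ be the sum of all words of total size $l$, and put
$$
V_j=\sum_{l\ge0}y_{j+l}P_l,\qquad \partial_jw=\sum_{w=w'X_jw''}\tau(w')\tau(w'').
$$
After the root corner comes a leg, a loop, or an edge that can be contracted. Hence
\begin{equation}\label{eq:tutte}
\tau(X_iw)=\mu_i\tau(w)+\sum_jE_{ij}\bigl(\partial_jw+\tau(V_jw)\bigr).
\end{equation}
Write $A=X_1$ and $B=X_2$. Then $V_4=y_4+y_5A$ and $V_3=y_3+y_4A+y_5(A^2+B)$ involve no other letter. Let $E_\circ=(E_{ij})_{i,j\le2}$.

\begin{lemma}\label{lem:two}
Suppose that $y_5>0$ and that $E_\circ$ is invertible. There are numbers $z_0,\nu$, a polynomial $U(z)=\sum_{k=1}^5u_kz^k$ and a quadratic polynomial $\beta$, all rational in the weights, with the following property. For every polynomial $w$ in $Z=A-z_0$ and $Y=B+\beta(Z)$,
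\begin{equation}\label{eq:SD}
\partial_Zw=\tau\bigl((U'(Z)-y_5Y^2)w\bigr),\qquad
\partial_Yw=-y_5\,\tau\bigl((ZY+YZ+\nu)w\bigr).
\end{equation}
Here $\partial_Z,\partial_Y$ are defined like $\partial_j$. Put $h=\nu\sqrt{y_5}/2$. Then $u_5=y_5/20$, and the map
$$
(\mu_4,E_{44},\mu_3,E_{34},E_{33})\longmapsto(u_1,u_2,h,u_3,u_4)
$$
has an invertible triangular Jacobian. Of these five weights, only $E_{33}$ affects $z_0$.
\end{lemma}

\begin{proof}
For $i=1,2$ put $L_i=X_i-\mu_i-E_{i3}V_3-E_{i4}V_4$. Let $w$ be a polynomial in $A,B$, so that $\partial_3w=\partial_4w=0$. Equation \eqref{eq:tutte} for $i=1,2$ gives
$$
\partial_jw+\tau(V_jw)=\tau\bigl((E_\circ^{-1}L)_j\,w\bigr),\qquad j=1,2.
$$
For $i=3,4$ it then gives $\tau(X_iw)=\tau(\bar X_iw)$, where
$$
\bar X_i=\mu_i+E_{i3}V_3+E_{i4}V_4+\sum_{j\le2}E_{ij}(E_\circ^{-1}L)_j .
$$
A monomial of $V_1$ or $V_2$ contains at most one letter $X_3$ or $X_4$, which we may therefore replace by $\bar X_i$. The result is $\partial_jw=\tau(\mathcal{D}_j\cS\cdot w)$ for $j=1,2$. Here $\mathcal{D}_j$ is the cyclic derivative, which sends a word to the sum of $w''w'$ over its factorizations $w'X_jw''$, and
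$$
\cS=\tfrac12L^{\mathsf T}E_\circ^{-1}L-\sum_{i\ge3}\mu_iV_i-\tfrac12\sum_{i,j\ge3}E_{ij}V_iV_j-\sum_{v}\frac{y_{\mathrm{size}(v)}}{\mathrm{length}(v)}\,v ,
$$
with $v$ running over the non-empty words in $A,B$.

Up to cyclic permutations and constants,
$$
\cS=\cS_0(A)+\bigl(\tfrac12k_0-y_5A\bigr)B^2-(y_5A^3+\cdots)B,
$$
where $\cS_0=-y_5A^5/5+\cdots$, the dots are terms of lower degree in $A$, and $k_0=(E_\circ^{-1})_{22}+O(y)$. Set $z_0=k_0/(2y_5)$ and write the coefficient of $B$ as $-y_5(2Z\beta(Z)+\nu)$. Then $\beta=Z^2/2+\cdots$ and
$$
\cS=U(Z)-y_5(ZY^2+\nu Y),\qquad U=\cS_0+y_5(Z\beta^2+\nu\beta).
$$
In particular $u_5=y_5/4-y_5/5$. The equation for $B$ is the second equation in \eqref{eq:SD}. In the equation for $A$, the change of letters adds terms to both sides. They cancel by the second equation applied to $Zw+wZ$ and to $w$, and this leaves the first.

Varying the five listed weights adds to $\cS$ multiples of $V_4,V_4^2,V_3,V_3V_4,V_3^2$. Each of these is, modulo the preceding ones, a non-zero multiple of $Z,Z^2,P_2,ZP_2,P_2^2$ respectively, and $P_2=Y+Z^2/2+\cdots$. To first order, adding $\varepsilon P_2$ changes $\nu$ by $-\varepsilon/y_5$ and fixes $u_3,u_4$. Adding $\varepsilon ZP_2$ changes $u_3$ by $\varepsilon/2$ and fixes $u_4$. Adding $\varepsilon P_2^2$ changes $z_0$ by $\varepsilon/y_5$, and $u_4$ by $\varepsilon/4+5u_5\varepsilon/y_5=\varepsilon/2$.
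\end{proof}

\subsection{Solution of the equations}

For $c,R>0$ put $\sigma=c^2-2R$ and
$$
z(\omega)=\omega+\frac{R}{\omega-c}+\frac{R}{\omega+c}=\omega\,\frac{\omega^2-\sigma}{\omega^2-c^2}.
$$
The residues $\Phi_k$ of $z(\omega)^k$ at $\omega=c$ are
\begin{gather*}
\Phi_1=R,\qquad \Phi_2=2Rc+\frac{R^2}{c},\qquad \Phi_3=3Rc^2+6R^2,\\
\Phi_4=4Rc^3+18R^2c+\frac{6R^3}{c}-\frac{R^4}{2c^3},\qquad \Phi_5=5Rc^4+40R^2c^2+40R^3 .
\end{gather*}
Define a function of $\xi=(c,R,m)$ by
$$
\cK(\xi)=c-\sum_{k=1}^5u_k\Phi_k+R\,(2hm-\sigma m^2).
$$
When $\sigma\ne0$, eliminating $m=h/\sigma$ leaves $\widetilde\cK=c-\sum u_k\Phi_k+h^2R/\sigma$.

We write $f=\tau(A)$. The \emph{initial region} is the part $y_5>0$ of a small neighbourhood of the point
\begin{equation}\label{eq:initial}
E=st-s^2t^2+s^3t^3-s^4t^4,\qquad \mu=-s^2+s^4,\qquad y=0 .
\end{equation}

\begin{lemma}\label{lem:solve}
In the initial region, $\cK$ has a critical point $\xi$, analytic in the weights and with $c,R,\sigma>0$, such that $f=z_0+\cK(\xi)$. Moreover, all the series $\tau(w)$ are algebraic.
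\end{lemma}

\begin{proof}
\emph{The functional equation.}
Put $r(z)=(z-Z)^{-1}$, $W_j(z)=\tau(r(z)Y^j)$ and $W=W_0$. These are defined for $|z+z_0|>r_0$, and $z_0\to-\infty$ as the weights tend to \eqref{eq:initial}. Apply both equations \eqref{eq:SD} to $r(z)$, and the second one to $r(z)Yr(-z)$:
\begin{align*}
W^2&=U'W-y_5W_2+\text{a polynomial},\\
2zW_1&=2\tau(Y)-\nu W,\\
W(z)W(-z)&=y_5\bigl(W_2(z)+W_2(-z)\bigr)+y_5\nu\,\frac{W_1(z)-W_1(-z)}{2z}.
\end{align*}
With $\widetilde U=U+h^2/z$, it follows that
\begin{equation}\label{eq:quad}
W(z)^2+W(z)W(-z)+W(-z)^2=\widetilde U'(z)W(z)+\widetilde U'(-z)W(-z)+\Pi(z),
\end{equation}
where $\Pi$ is a polynomial plus $y_5\nu\tau(Y)/z^2$.

We now use the classical discriminant argument \cite{Brown}. View \eqref{eq:quad} as a quadratic equation for $W(z)$. Its coefficients are analytic in a disc centred at $-z_0$ of fixed large radius. As the weights tend to \eqref{eq:initial}, $\widetilde U'(z)-W(-z)$ approaches $z+z_0$ in this disc, and $W$ approaches the Catalan series in $1/(z+z_0)$ on its boundary. So the discriminant approaches $(z+z_0)^2-4$. It has exactly two zeros $0<a<b$ in the disc, both simple. Hence $W$ is analytic and bounded outside $[a,b]$, and its boundary values satisfy
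\begin{equation}\label{eq:cut}
W_+(z)+W_-(z)+W(-z)=\widetilde U'(z),\qquad a<z<b.
\end{equation}

\emph{The critical point.}
For $R/c^2$ small, the critical values of $z(\omega)$ are close to $\pm c\pm2\sqrt R$. Choose $c,R$, analytically in $a,b$, so that they equal $\pm a,\pm b$. Let $\omega(z)=c+\epsilon(z)$ be the inverse branch with $\epsilon(\infty)=0$. It is analytic outside $[a,b]$, and $\omega(0)=\sqrt\sigma$. The three inverse branches have sum $z$, and one of them is $-\omega(-z)$. So on the cut
\begin{equation}\label{eq:eps}
\epsilon_+(z)+\epsilon_-(z)-\epsilon(-z)=z-c .
\end{equation}

Let $\oint$ denote the integral around $[a,b]$ divided by $2\pi i$. Let $\phi=O(1/z)$ be analytic outside the cut, with integrable singularities, and suppose $\phi_++\phi_--\phi(-z)$ is a polynomial $p$. Integrate along the cut the identity
$$
(\phi_+-\phi_-)(W_++W_-)+(W_+-W_-)(\phi_++\phi_-)=2(\phi_+W_+-\phi_-W_-).
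$$
The right side contributes $0$, because $\phi W=O(z^{-2})$. Cauchy's formula gives $\oint\phi(z)W(-z)=\oint W(z)\phi(-z)$. Therefore $\oint\widetilde U'\phi=-\oint pW$.

Take $\phi=\epsilon,\partial_R\epsilon,\partial_c\epsilon$. By \eqref{eq:eps}, $p=z-c,\,0,\,-1$ respectively. So $c-\oint\widetilde U'\epsilon$ equals $\tau(Z)$ and is stationary in $c$ and $R$. Integration by parts gives $\oint U'\epsilon=\sum u_k\Phi_k$, and $\oint\epsilon/z^2=-\epsilon'(0)=R/\sigma$. Thus $c-\oint\widetilde U'\epsilon=\widetilde\cK$, which proves the first claim.

\emph{Algebraicity.}
The equations $\nabla\cK=0$ express $h,u_3,u_1$ rationally in $c,R,m,u_2,u_4,u_5$. The six functions $u_k,h$ are algebraically independent by Lemma \ref{lem:two}. So $c,R,m$ are algebraic in them.

Put $\widetilde W=W-\frac13(2\widetilde U'(z)-\widetilde U'(-z))$. By \eqref{eq:cut}, the functions $\widetilde W(z)$, $\widetilde W(-z)$ and $-\widetilde W(z)-\widetilde W(-z)$ are the three branches of a rational function of $\omega$. Its poles lie above $z=0$ and $z=\infty$. Its principal parts are determined by $\widetilde U$, and its constant term by $W(\infty)=0$. Hence $W$ is algebraic. By \eqref{eq:quad} so is $\tau(Y)$, and then so is $W_1$.

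Modulo values of $\tau$ on words with fewer letters $Y$, the second equation in \eqref{eq:SD} lets us anticommute $Z$ and $Y$, and the first removes a factor $Y^2$. By induction, $\tau$ is algebraic on all words in $A,B$. Finally, the elimination in Lemma \ref{lem:two}, applied to an arbitrary $w$, expresses $\tau(X_3w)$ and $\tau(X_4w)$ through words with fewer letters $X_3,X_4$.
\end{proof}

Since $\xi$ is critical,
\begin{equation}\label{eq:df}
df=dz_0-\sum_k\Phi_k\,du_k+2Rm\,dh .
\end{equation}
In particular,
\begin{equation}\label{eq:R}
\frac{\partial f}{\partial\mu_4}=y_5R,\qquad
\frac{\partial f}{\partial E_{44}}=y_5R\Bigl(y_4+y_5\Bigl(z_0+c+\frac{R}{2c}\Bigr)\Bigr).
\end{equation}
Let $\cH$ be the Hessian of $\cK$ in $\xi$, and let $\cA=\partial_\xi\partial_\be\cK$.

\begin{lemma}\label{lem:continue}
Suppose that $f$ continues analytically along a real path starting in the initial region, on which $y_5>0$, $\det E_\circ\neq0$ and $\partial f/\partial\mu_4>0$. Then $\xi$ continues along it, with $c,R>0$. The matrix $\cA$ has rank $3$, $\cH$ is invertible, and
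\begin{equation}\label{eq:hess}
\nabla_\be^2f=-\cA^{\mathsf T}\cH^{-1}\cA+\partial_\be^2(z_0+\cK).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:df} and Lemma \ref{lem:two}, $\Phi_1,\Phi_2,\Phi_3$ and $Rm$ are linear combinations of derivatives of $f$ with analytic coefficients. Hence $R,m$ and $c^2$ continue. The identity $c^2\Phi_2^2=R^2(2c^2+R)^2$ prevents $c^2$ from vanishing. The gradients of $\Phi_1,\Phi_3,Rm$ are independent, so $\cA$ has rank $3$. Differentiating $\nabla\cK=0$ gives $\cH\,d\xi=-\cA\,d\be$, and the rest follows.
\end{proof}

Note that $\sigma$ is allowed to change sign along the path.

\section{Rooted 3-connected maps}\label{sec:3conn}

\subsection{Inverting the substitution}

A \emph{network} is obtained from a rooted non-separable map with at least two edges by deleting the root edge, whose ends become the \emph{poles}. Poles are not weighted. Their sizes are marked by $s$ and $t$, and only sizes up to $4$ are retained. We identify $D=\sum D_{ij}s^it^j$ with the matrix $(D_{ij})$. Products are those of polynomials, except that products involving $\sY=(y_{k+l})$ are matrix products. Let $\Lambda_t$ be the linear map $t^k\mapsto y_k$.

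Let $T(D,y)$ be the generating function of the networks that come from 3-connected maps, with sized half-edges, no legs, and edge weights $D_{ij}$. Note that $T_{1j}=0$.

Return to the sized maps of Section \ref{sec:sized}. Let $G(s)=\sum_{l\le4}\tau(P_l)s^l$ count what can be inserted in a corner. Every corner of a block follows exactly one half-edge, so the insertions amount to replacing $E$ by $\widehat E=G(s)G(t)E$. Let $D$ count networks with edge weights $\widehat E$, and let $S$ count the series networks among them.

A network is an edge, a series composition, a parallel composition, or a 3-connected network whose edges are replaced by networks \cite{Tutte,CFKS}. This gives the first two equations below. The third comes from the block that follows the root corner.
\begin{equation}\label{eq:subst}
\begin{aligned}
S&=(D-S)\sY D,\\
\widehat E&=\frac{D}{1+D}-S-T(D,y),\\
G&=1+\mu G+\widehat E(s,s)+\Lambda_t\bigl[\widehat E\,(1+D)\bigr].
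\end{aligned}
\end{equation}
Put $\bp=(D,G)$. These equations give $\be=\Psi(\bp,y)$, where $\Psi$ is rational in $\bp,y,T$, with denominator a power of $\det(\mathrm{Id}+\sY D)$. At $y=0$ it is a triangular change of variables. So $\Psi$ is formally invertible, and we may take $\bp,y$ as the independent variables.

\paragraph{Proof of Theorem \ref{th:3conn}.}
Splitting the root vertex into two adjacent vertices gives $\tau(P_iP_j)=[s^it^j]\,G(s)G(t)(1+D)$. By Lemma \ref{lem:solve}, $\bp$ is algebraic in $\be,y$. Since $\Psi$ is invertible, $\be$ is algebraic in $\bp,y$. By \eqref{eq:subst}, $T(D,y)$ is algebraic. The series in the theorem is $\sum y_{i+1}y_{j+1}T_{ij}(st,y)$. \qed

\subsection{Reduced maps}

This subsection is needed only for Theorem \ref{th:asym}. Let $F_i$ count sized maps rooted at a leg of size $i$, and let $F_{ij}$ count those rooted at a directed edge with sizes $i,j$. The root has weight $1$. Then
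$$
F_i=\Lambda_s[s^iG],\qquad
F_{ij}=\Lambda_s\Lambda_t\bigl[s^it^jG(s)G(t)(1+D)\bigr]+\Lambda_s[s^{i+j}G^2].
$$
For $y_5\ne0$ these relations are triangular, so $F$ and $\bp$ are polynomial functions of each other. Also $F_4=y_4+y_5f$.

A derivative $\partial^\alpha F_\beta$ with respect to $\be$ counts maps with further marked edges or legs, of weight $1$. We regard the root as a mark too. For a set $X$ of edges and legs, let $\ell(X)$ be the number of corners with an element of $X$ on exactly one side. This is the cut function of the medial graph. It is even, and positive on non-empty proper subsets.

A \emph{branch} is an unmarked set with $\ell=2$. A \emph{piece} is a set of unmarked edges with $\ell=4$ that is enclosed by a simple closed curve crossing only those four corners. A marked map is \emph{reduced} if it has no branch and every piece is a single edge.

\begin{lemma}\label{lem:positive}
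At $\be=\Psi(D,1,y)$, the series $\partial^\alpha F_\beta$ is the total weight of the reduced maps with the corresponding marks, where unmarked edges have weights $D_{ij}$. In particular it has non-negative coefficients in $D,y$. So do the entries of $\partial D/\partial\be$, and $\partial D_{ij}/\partial E_{ij}\ge1$.
\end{lemma}

\begin{proof}
If two branches intersect or share a corner, their union is a branch, by submodularity. Deleting the maximal branches thus leaves a map without branches, in whose corners arbitrary insertions had been made. Since $G=1$, only maps without branches need to be counted.

In such a map every non-empty unmarked set has $\ell\ge4$. Let $X,X'$ be intersecting pieces, neither containing the other. The inequalities
$$
\ell(X\cap X')+\ell(X\cup X')\le8,\qquad \ell(X\setminus X')+\ell(X'\setminus X)\le8
$$
must be equalities. So $X\setminus X'$, $X\cap X'$, $X'\setminus X$ and the complement of $X\cup X'$ form a ring: consecutive sets share two corners and opposite sets share none. The first three are therefore composed in series or in parallel, and $X\cup X'$ is a piece.

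Hence the maximal pieces partition the unmarked edges. Each is a network, whose two poles may lie at the same vertex. Replacing them by single edges gives a reduced map. Conversely, substituting arbitrary networks for the unmarked edges of a reduced map creates no branch and no larger piece. Summing over these networks gives the weights $D_{ij}$.

Finally, $D$ counts maps rooted at an edge that is neither a loop nor a bridge, with unweighted ends, and with no insertion in the two corners that follow the root half-edges. Both steps above respect this class, and the two special corners have weight $1=G$. The network consisting of one marked edge contributes $1$ to $\partial D_{ij}/\partial E_{ij}$.
\end{proof}

We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ when it holds in both directions.

\begin{lemma}\label{lem:compare}
Let the $D_{ij}$ and $y_k$ range over a compact set of positive values. For $\alpha\ne0$, the series of Lemma \ref{lem:positive} satisfy $\partial^\alpha F_\beta\lesssim\partial^\alpha F_4$, uniformly in $\alpha$.
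\end{lemma}

\begin{proof}
Take a triangular prism. Inside its inner triangle attach a pendant edge, whose free end carries a root leg of size $4$. In a reduced map $M$ counted by $\partial^\alpha F_\beta$, replace the root by this gadget. A root leg becomes an edge to the outer triangle. A root edge becomes two edges, from its ends to two vertices of the outer triangle. New half-edges have size $1$.

No branch or piece of the new map contains two edges of the prism. Otherwise, by 3-connectivity, the exterior of its boundary curve would contain at most one edge of the prism. It would then meet only one face of the prism, or two faces with a common vertex. But it contains the new root and another mark, which lie in the two disjoint triangular faces.

So if a branch or piece contains a connecting edge, its boundary passes through the prism end of that edge, and can be slid back to the other end. Since $M$ is reduced, the set contains at most one edge of $M$. Reducing the new map therefore alters a bounded number of edges, all next to the gadget. The construction changes weights by a bounded factor and is boundedly many-to-one.
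\end{proof}

By re-rooting, Lemma \ref{lem:compare} allows us to turn any mark into a leg of size $4$.

\section{Labelled planar graphs}\label{sec:graphs}

We keep the same letters, now for labelled graphs. A network has two unlabelled poles, and becomes 2-connected and planar when they are joined by a new edge. Following \cite{DGN}, we record the degrees of the poles, by $s$ and $t$.

Let $D,S,H$ count all networks, series networks, and networks with a 3-connected core. Let $b_l$ count blocks, and $K_l$ connected graphs, with an unlabelled and unweighted root vertex of degree $l$. Thus $K_l=\partial C/\partial x_l$ for $l\ge1$. A non-root vertex of degree $k$ in a block has a weight $y_k$, which accounts for everything attached to it.

\begin{lemma}\label{lem:graphs}
With $I=S+H/2$, the following equations hold:
\begin{equation}\label{eq:graphs}
\begin{aligned}
1+D&=(1+st)e^{I}, & S&=(D-S)\sY D, & H&=T(D,y),\\
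l\,b_l&=[s^l]\Lambda_t\bigl[st\,e^{I}\bigr], & \sum_jK_js^j&=e^{\sum_l b_ls^l}, & y_k&=\sum_{j\ge0}x_{k+j}K_j .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first row is the decomposition of networks \cite{CFKS}. Parallel components form a set, at most one of them is an edge, and a 3-connected core has two embeddings by Whitney's theorem. Next, choose one of the $l$ edges at the root of a block. The rest is empty or is a network with non-adjacent poles, which gives $b_l$. The last two equations are the decomposition into blocks.
\end{proof}

After truncation, $D$, $D-S$, $b_l$ and $K_j$ are polynomials with non-negative coefficients in $S,H,y$. So \eqref{eq:graphs} is a system $\bw=\Gamma(x_1,\dots,x_5,\bw)$ with non-negative coefficients, in the unknowns
$$
S_{ij}\ \ (i,j\le4),\qquad H_{ij}\ \ (2\le i,j\le 4),\qquad y_1,\dots,y_4 .
$$
Note that $y_5=x_5$ and $K_1=b_1=y_1$.

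\paragraph{Proof of Theorem \ref{th:main}.}
The map $\Gamma$ is analytic at the origin, and algebraic because $T$ is. The equations for $S$ and $H$ have a factor $y$, and those for $y$ have a factor $x$. So the Jacobian of $\Gamma$ in $\bw$ is nilpotent at the origin. By the implicit function theorem for algebraic power series, $\bw$ is algebraic, and hence so are the $K_l$. \qed

\paragraph{Proof of Corollary \ref{coro}.}
Set $x_k=x$ for $k\in\Delta$ and $x_k=0$ otherwise. Then $C_\Delta'=\sum_{k\in\Delta}K_k$ is algebraic. We conclude as in \cite{NRR1}: all derivatives of $e^{C_\Delta}$ lie in $\mathbb{Q}(x,C_\Delta')\,e^{C_\Delta}$, which has finite dimension over $\mathbb{Q}(x)$. Thus $e^{C_\Delta}$ is $D$-finite. \qed

\section{Asymptotic enumeration}\label{sec:asym}

Fix $\Delta\ni5$ and specialize as above, so that $y_5=x$. We use Pringsheim's theorem in the following form: a power series with non-negative coefficients is singular at every positive boundary point of its domain of convergence. Estimates in $x$ are uniform for $x$ bounded away from $0$.

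Each term of $T$ has fewer weighted vertices than edges. Hence multiplying all $y_k$ by $\lambda\ge1$ and dividing all $D_{ij}$ by $\lambda$ does not increase it, and derivatives in $y$ are controlled by derivatives in $D$. Up to a constant factor, the same holds for each series of Lemma \ref{lem:positive}. We use this without further comment.

\subsection{The system at its radius of convergence}

Let $J(x)$ be the Jacobian of $\Gamma$ in $\bw$, evaluated at the solution.

\begin{lemma}\label{lem:irred}
The unknowns are non-zero series with a common radius of convergence $\rho<\infty$, and $J$ is irreducible. Both $\bw(\rho)$ and $J(\rho)$ are finite.
\end{lemma}

\begin{proof}
An icosahedron with one subdivided edge shows that $b_2\neq0$. Hence $K_4\ne0$, $y_1\ne0$, and all $y_k\ne0$. Edges and bundles of parallel paths, composed in series, give $D_{ij}\ne0$. The tetrahedron then gives $H_{ij}\neq0$ for $i,j\ge2$, and so $S_{ij}\ne0$.

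All $S_{ij}$ and $H_{ij}$ depend on $y_3$, and $y_1,\dots,y_4$ depend on $y_1$. Conversely, through $K_4$, $y_1$ depends on $y_1,\dots,y_4$ and on the $I_{ij}$ with $i\le3$, while $S_{1j}$ depends on $I_{4j}$. So $J$ is irreducible, and the unknowns are comparable with each other.

For $x<\rho$, the relation $\bw'=J\bw'+\partial_x\Gamma$ shows that $J$ has spectral radius less than $1$. Its non-zero entries increase with $x$, so by irreducibility they are bounded. The diagonal entry for $y_1$ is at least $xy_1^3/6$. Hence $\rho<\infty$ and $\bw$ is bounded.
\end{proof}

Put $D^*=D(\rho)$ and $y^*=y(\rho)$. We follow the graphs inside the map model along the path
$$
\be(x)=\Psi(D(x),1,y(x)),\qquad 0<x<\rho .
$$
It starts at \eqref{eq:initial}. The series equation gives $(\mathrm{Id}-(D-S)\sY)(\mathrm{Id}+D\sY)=\mathrm{Id}$, so $\Psi$ is analytic along the path and $\be(\rho)$ is finite. Comparing \eqref{eq:subst} with \eqref{eq:graphs} gives
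$$
E_{11}=1,\qquad E_{12}=0,\qquad E_{22}=-1-S_{11}-\tfrac12S_{11}^2-\tfrac12H_{22}.
$$
So $\det E_\circ\le-1$, and $z_0,u_k,h$ have finite limits at $\rho$.

\begin{lemma}\label{lem:bounded}
The map series continue analytically along this path. The series of Lemma \ref{lem:positive} converge on it, and $\partial\bp/\partial\be$ is bounded. The matrix $J(\rho)$ has spectral radius less than $1$, and $T(\lambda D^*,y^*)$ diverges for every $\lambda>1$.
\end{lemma}

\begin{proof}
By \eqref{eq:R} and Lemma \ref{lem:positive}, $R=y_5^{-2}\,\partial F_4/\partial\mu_4$ counts reduced maps with two marked, unweighted leaves. It is a non-negative series in $x$, and $R\ge D_{11}\ge1$.

Let $\rho_1$ be its radius of convergence, and let $x<\min(\rho,\rho_1)$. By Lemma \ref{lem:compare}, all entries of $\partial F/\partial\be$ are $\lesssim R$. So $\partial\Psi/\partial\bp$ is invertible, the map series continue, and Lemma \ref{lem:continue} applies. Comparing the two derivatives in \eqref{eq:R} gives
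$$
c+\frac{R}{2c}\lesssim1 .
$$
As $c>0$, this bounds $R$, and with it $\partial\bp/\partial\be$. If $\rho_1<\rho$, then $\partial\Psi/\partial\bp$ is still invertible at $\rho_1$. So $R$ is analytic there, against Pringsheim's theorem. Hence the continuation and the bounds hold on the whole path. By the same theorem, all series of Lemma \ref{lem:positive} converge on it.

Next, $\partial y_1/\partial x_1=\partial^2C/\partial x_1^2$ counts connected graphs with two distinguished leaves. Given one, delete the blocks that do not lie between the leaves, embed what remains, and replace its maximal pieces by edges. This gives a reduced map with two marked leaves. The graph is recovered from it by substituting graph networks for the edges and attaching rooted graphs at the vertices. Therefore $\partial y_1/\partial x_1\le R$.

Only the equation for $y_1$ contains $x_1$, with coefficient $1$. So $\partial y_1/\partial x_1$ is a diagonal entry of $\sum_nJ^n$. It is bounded and $J$ is irreducible, so $J(\rho)$ has spectral radius less than $1$. If $T(\lambda D^*,y^*)$ converged for some $\lambda>1$, the implicit function theorem would make $\bw$ analytic at $\rho$, which is impossible.
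\end{proof}

\subsection{The Hessian}

We collect the facts we need about $\cH$ at a critical point of $\cK$. Consider the quadratic forms
$$
q^+=(c^2+2R)\,dR^2+4Rc\,dR\,dc+Rc^2\,dc^2,\qquad q^-=2\,dR^2+2c\,dR\,dc+R\,dc^2 .
$$
Their determinants are $Rc^2\sigma$ and $-\sigma$. So $q^+$ is positive definite if $\sigma>0$, and $q^-$ is if $\sigma<0$. Let $\alpha_+>0>\alpha_-$ be the roots of $c\alpha^2=R(\alpha+c)$, and let $\zeta_\pm$ be the vectors $(dc,dR)=(1,\alpha_\pm)$. Clearly $q^-(\zeta_+)>0$. For $\sigma\ne0$, let $M_\pm$ be the value at $\zeta_\pm$ of the Hessian of $\widetilde\cK$.

\begin{lemma}\label{lem:hessian}
The functions $M_+$ and $\sigma M_-$ extend analytically to the critical points with $\sigma=0$. Moreover:
\begin{enumerate}
\item[(a)] $\det\cH=-2R\,M_+\,\sigma M_-/(\alpha_+-\alpha_-)^2$, and
$$
\psi:=-\frac{\partial R}{\partial u_1}=-\frac{\alpha_+^2}{M_+}-\frac{\alpha_-^2}{M_-}.
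$$
\item[(b)] If $\sigma=0$, then $\sigma M_-=8R(c-\alpha_-)^2m^2$. If also $m=0$, then $\cH$ is $M_+$ times the square of a linear form.
\item[(c)] For each $q\in\{\pm q^+,\pm q^-\}$, one can move $u_1,\dots,u_4$ along a line so that $\xi$ remains critical and $M_\pm$ changes at the constant rate $q(\zeta_\pm)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $\phi(c,R)$ put $q[\phi]=\nabla^2\phi-(\partial_c\phi)\,q^-/(Rc)$. At a critical point, the Hessian of $\widetilde\cK$ is $q[\widetilde\cK]$. With $\kappa=R/c^2$, differentiation gives
\begin{gather*}
q[\Phi_1]=q[\Phi_3]=0,\qquad q[c]=-\frac{q^-}{Rc},\qquad q[\Phi_2]=\frac{-2q^++3Rq^-}{c^3},\\
q[\Phi_4]=\frac6c(2-2\kappa+\kappa^2)\,q^+-\frac{3R}{2c}(4-8\kappa+5\kappa^2)\,q^-,\qquad q[\Phi_5]=40q^+,\\
q[h^2R/\sigma]=8m^2\Bigl(dR^2+\frac R\sigma\,(dR-c\,dc)^2\Bigr).
\end{gather*}
We have $\alpha_+\alpha_-=-R$, $\alpha_++\alpha_-=R/c$ and $(c-\alpha_+)(c-\alpha_-)=\sigma$. These identities show that all the forms above are diagonal in the basis $\zeta_\pm$. They also give the analytic extensions and the first half of (b).

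The Hessian of $\widetilde\cK$ is the Schur complement of $\partial_m^2\cK=-2R\sigma$ in $\cH$, and $\psi=-(\cH^{-1})_{RR}$. This proves (a). If $\sigma=m=0$, the $m$-row of $\cH$ vanishes, and both $q^\pm$ are multiples of $(2dR+c\,dc)^2$. This completes (b).

For (c), change $u_2$ and $u_4$ arbitrarily. Then adjust $u_3$ and $u_1$ linearly to keep $\partial_c\cK=\partial_R\cK=0$. The forms $q[\Phi_2]$ and $q[\Phi_4]$ have the same span as $q^+$ and $q^-$, since the determinant of their coefficients is $-3Rc^{-4}(\kappa^2-4\kappa+8)\neq0$.
\end{proof}

As $x\to0$, the limits in the proof of Lemma \ref{lem:solve} show that $\widetilde\cK+z_0$, as a function of $c+z_0$ and $R$, tends to $(c+z_0)(1-R)$. Thus $M_\pm\to\mp2$. Since $\cH$ stays invertible, along every continuation as in Lemma \ref{lem:continue} we have
\begin{equation}\label{eq:signs}
M_+<0,\qquad\text{and $\cH$ has a positive eigenvalue.}
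\end{equation}

\subsection{The singular exponent}

\begin{lemma}\label{lem:exponent}
There is a symmetric matrix $\bd$ with positive entries such that, as $\delta\to0^+$,
$$
\|\nabla_D^2T(D^*-\delta\bd,y^*)\|\asymp\delta^{-1/2}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: a series with non-negative coefficients.}
Fix $y=y^*$. By Lemmas \ref{lem:irred} and \ref{lem:bounded}, $\partial\Psi/\partial\bp$ is continuous up to the point $(D^*,1)$ and is invertible there. Let $(\bd,\bd')$ be the preimage of the all-ones vector. By Lemma \ref{lem:positive}, $\bd$ has positive entries. For a small fixed $\eta>0$ and $0\le t\le\eta$, put
$$
\bp(t)=\bigl(D^*-(\eta-t)\bd,\ 1+t\bd'\bigr),\qquad \bv(t)=\Psi(\bp(t))-\Psi(\bp(0)).
$$
All coordinates of $\bv'(t)$ lie in $[1/2,2]$. Write $\bv^*=\bv(\eta)$ and $\delta=\eta-t$. Since $\Psi$ is locally invertible, the continuation of Lemma \ref{lem:bounded} extends to this curve for $t<\eta$. The gradient of $f$ has a finite limit at $\bv^*$. So, as in Lemma \ref{lem:continue}, $\xi$ has a limit $\xi^*$ with $c^*,R^*>0$.

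Expand $f$ and the $F_\beta$ in powers of $\bv=\be-\Psi(\bp(0))$. At $\bp(0)$ we have $G=1$ and $D<D^*$, so the series of Lemma \ref{lem:positive} converge there. The expansions therefore have non-negative coefficients. Let $\Omega$ be the set of positive points in the interior of the domain of convergence of $f(\bv)$. By Pringsheim's theorem, $\bv(t)\in\Omega$ for $0<t<\eta$.

Lemma \ref{lem:compare} bounds every second derivative of every $F_\beta$, coefficient by coefficient, by a constant times $\partial^2f/\partial\mu_4^2=y_5^2\psi$. Together with \eqref{eq:hess}, this gives, for points of $\Omega$ with $(\bv,\xi)$ near $(\bv^*,\xi^*)$,
\begin{equation}\label{eq:same}
1+\psi\asymp1+\|\nabla^2F\|\asymp1+\|\cH^{-1}\|.
\end{equation}
On the curve, these quantities are also $\asymp1+\|\nabla_D^2T\|$. This follows from \eqref{eq:subst}, because $F$ and $\bp$ determine each other polynomially, and $\partial\Psi/\partial\bp$ and its inverse are bounded. It remains to prove that $\psi(\bv(t))\asymp\delta^{-1/2}$.

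\emph{Step 2: the lower bound.}
The limit $\cH^*$ of $\cH$ is singular. Otherwise $f$ would be analytic at $\bv^*$, so $\bv^*\in\Omega$. By Lemma \ref{lem:compare}, all $F_\beta$, and hence $\bp$, would be analytic there. Inverting, $\Psi$ would be analytic at $\bp(\eta)$. Then $T(D^*-\delta\bd,y^*)$ would be analytic at $\delta=0$, contradicting Lemma \ref{lem:bounded} and Pringsheim's theorem.

Let $\lambda(t)$ be the smallest singular value of $\cH$. It is a Lipschitz function of $(\xi,\bv)$, and $|\xi'(t)|\lesssim1/\lambda$. So $\lambda|\lambda'|\lesssim1$ almost everywhere. Since $\lambda(\eta)=0$, we get $\lambda\lesssim\delta^{1/2}$. By \eqref{eq:same}, $\psi\gtrsim\delta^{-1/2}$.

\emph{Step 3: $\sigma^*$ and $m^*$ do not both vanish.}
The function $f$ is convex in $\log\bv$, and its gradient is bounded on the curve. So $\nabla^2f$ is bounded below there, as a quadratic form. By \eqref{eq:hess}, $\cH^{-1}$ is bounded above. Thus the positive eigenvalue in \eqref{eq:signs} stays away from $0$, and $\cH^*$ has a positive eigenvalue. If $\sigma^*=m^*=0$, then Lemma \ref{lem:hessian}(b) and $M_+^*\le0$ give $\cH^*\le0$, a contradiction.

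\emph{Step 4: the upper bound.}
Fix $t$ close to $\eta$, and let $\bv,\xi,\psi$ be the values at $t$. If $\sigma^*\ne0$, one of $M_\pm$ is $O(1/\psi)$ by Lemma \ref{lem:hessian}(a), and one of $q^\pm$ is definite. If $\sigma^*=0$, then $m^*\ne0$, so $1/M_-\to0$ and $M_+=O(1/\psi)$; recall that $q^-(\zeta_+)>0$. In both cases Lemma \ref{lem:hessian}(c) gives a line along which $\xi$ stays critical and $\cH$ becomes singular at a time $\varepsilon_0\lesssim1/\psi$. By Lemma \ref{lem:two}, this line lifts to a curve $\bv_\varepsilon$ starting at $\bv$, with bounded first and second derivatives.

As long as $\bv_\varepsilon\in\Omega$, the Hessian is invertible. By local uniqueness, the critical point attached to $\bv_\varepsilon$ is then $\xi$ itself, and so $R(\bv_\varepsilon)$ is constant. The curve must leave $\Omega$ at a first time $\varepsilon_1\le\varepsilon_0$. By Pringsheim's theorem $\cH$ is singular at $\varepsilon_1$. So by \eqref{eq:same}, the gradient $\mathbf{n}\ge0$ of $R$ with respect to $\log\bv$, taken at $\bv_\varepsilon$, tends to infinity in norm as $\varepsilon\to\varepsilon_1$.

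The series $R$ is convex in $\log\bv$, and $\mathbf{n}$ is orthogonal to the curve $\log\bv_\varepsilon$. Hence, for some constants $a_1,a_2>0$,
\begin{align*}
R^*-R(\bv_\varepsilon)&\ge\mathbf{n}\cdot(\log\bv^*-\log\bv)+\mathbf{n}\cdot(\log\bv-\log\bv_\varepsilon)\\
&\ge|\mathbf{n}|\,(a_1\delta-a_2\varepsilon^2).
\end{align*}
The left side is bounded. Letting $\varepsilon\to\varepsilon_1$ gives $\delta\lesssim\varepsilon_1^2\lesssim\psi^{-2}$, as required.
\end{proof}

\paragraph{Proof of Theorem \ref{th:asym}.}
By Lemma \ref{lem:bounded}, all entries of $(\mathrm{Id}-J)^{-1}$ and of $\bw'$ are $\asymp1$. In particular $D^*_{ij}-D_{ij}(x)$ and $y_k^*-y_k(x)$ are $\asymp\rho-x$. By monotonicity and Lemma \ref{lem:exponent},
$$
\|\nabla^2T(D(x),y(x))\|\asymp(\rho-x)^{-1/2}.
$$
Differentiate $\bw=\Gamma(x,\bw)$ twice. All terms are non-negative, and only those containing $\nabla^2T$ are unbounded. So every coordinate of $\bw''$ is $\asymp(\rho-x)^{-1/2}$, and the same holds for $C_\Delta'''$. Since $C_\Delta'$ is algebraic, $\rho$ is algebraic and $C_\Delta$ has a Puiseux expansion at $\rho$. It must be of the form
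\begin{equation}\label{eq:puiseux}
C_\Delta(x)=C_0+C_1(\rho-x)+C_2(\rho-x)^2-a\,(1-x/\rho)^{5/2}+\cdots,\qquad a>0.
\end{equation}

It remains to find the other singularities on $|x|=\rho$. The series $y_1$ counts graphs hanging from a bridge. It has the following exponents:
\begin{itemize}
\item $25$, from two subdivided icosahedra sharing their subdivision vertex;
\item $37$, by inserting into an edge an icosahedron minus an edge;
\item $63$, by replacing one of the two icosahedra with two bridges leading to copies of the first graph;
\item $26$ if $2\in\Delta$, by subdividing an edge;
\item $38$ if $4\in\Delta$, by also attaching a subdivided icosahedron at the new vertex.
\end{itemize}
Hence $|y_1(x)|<y_1(\rho)$ on the circle, except at $\rho$ and, if all elements of $\Delta$ are odd, at $-\rho$. By irreducibility the strict inequality passes to all unknowns, and so to all $D_{ij}$. At such a point $T$ is analytic and the Jacobian is dominated by $J(\rho)$. By the implicit function theorem, $\bw$ is analytic there.

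If all elements of $\Delta$ are odd, then $C_\Delta$ is even, and $\pm\rho$ contribute equally to the even coefficients. The series $e^{C_\Delta}$ has an expansion like \eqref{eq:puiseux}, with $a$ replaced by $a\,e^{C_\Delta(\rho)}$. The transfer theorem \cite[Chapter VI]{FS} now gives both estimates. \qed

\begin{thebibliography}{99}\small
\bibitem{BKLM} M. Bodirsky, M. Kang, M. L\"offler and C. McDiarmid. Random cubic planar graphs. \emph{Random Structures Algorithms} 30 (2007), 78--94.
\bibitem{BG} J. Bouttier and E. Guitter. On irreducible maps and slices. arXiv:1303.3728.
\bibitem{Brown} W. G. Brown. On the existence of square roots in certain rings of power series. \emph{Math. Ann.} 158 (1965), 82--89.
\bibitem{CFKS} G. Chapuy, \'E. Fusy, M. Kang and B. Shoilekova. A complete grammar for decomposing a family of graphs into 3-connected components. \emph{Electron. J. Combin.} 15 (2008), R148.
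\bibitem{CDK} G. Collet, M. Drmota and L. D. Klausner. Limit laws of planar maps with prescribed vertex degrees. \emph{Combin. Probab. Comput.} 28 (2019), 519--541.
\bibitem{Dowden} C. Dowden. Random planar graphs with bounds on the maximum and minimum degrees. \emph{Graphs Combin.} 27 (2011), 87--107.
\bibitem{DGN} M. Drmota, O. Gim\'enez and M. Noy. Degree distribution in random planar graphs. arXiv:0911.4331.
\bibitem{EZ} B. Eynard and J. Zinn-Justin. The $O(n)$ model on a random surface: critical points and large order behaviour. \emph{Nuclear Phys. B} 386 (1992), 558--591.
\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.
\bibitem{GN} O. Gim\'enez and M. Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.} 22 (2009), 309--329.
\bibitem{Kostov} I. K. Kostov. $O(n)$ vector model on a planar random lattice: spectrum of anomalous dimensions. \emph{Modern Phys. Lett. A} 4 (1989), 217--226.
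\bibitem{MS} R. C. Mullin and P. J. Schellenberg. The enumeration of c-nets via quadrangulations. \emph{J. Combin. Theory} 4 (1968), 259--276.
\bibitem{NRR1} M. Noy, C. Requil\'e and J. Ru\'e. Enumeration of labelled 4-regular planar graphs. \emph{Proc. London Math. Soc.} 119 (2019), 358--378.
\bibitem{NRR2} M. Noy, C. Requil\'e and J. Ru\'e. Enumeration of labelled 4-regular planar graphs II: asymptotics. arXiv:2001.05943.
\bibitem{Tutte} W. T. Tutte. A census of planar maps. \emph{Canad. J. Math.} 15 (1963), 249--271.
\end{thebibliography}

\end{document}
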